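\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fin}{\langle\Gamma\rangle^{fin}}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}

\title{The Chern--Baum--Connes assembly map\\ by embeddings and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a countable discrete group $\Gamma$, Carrillo Rouse, Wang and Wang constructed a morphism from the geometric group $K^*_{top}(\Gamma)$ of Baum and Connes to $HP_*(\C\Gamma)$, and gave a fixed point formula for the resulting pairing with cyclic cocycles. We give a short proof of their theorem, with no hypothesis on $\Gamma$. Poincar\'e duality on the fixed point sets shows at once that the cohomological assembly map is well defined. The delocalised Riemann--Roch theorem is reduced to the case of embeddings, where it follows from the definition of the Todd class. The proof uses no index theorem, no cyclic homology of groupoid algebras and no comparison with analytic $K$-homology.
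\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable discrete group. Baum and Connes \cite{BC2} first described the source $K^*_{top}(\Gamma)$ of their assembly map geometrically. A cycle is a pair $(M,x)$, where $M$ is a proper cocompact $\Gamma$-$spin^c$ manifold and $x\in K^*_\Gamma(M)$, and $(M,x)$ is identified with $(N,f_!x)$ for every smooth equivariant map $f:M\to N$. In \cite{BC1} they outlined a Chern character on this group. Carrillo Rouse, Wang and Wang \cite{CWW} carried out that programme and obtained an explicit pairing of $K^*_{top}(\Gamma)$ with $HP^*(\C\Gamma)$. The purpose of this paper is to give a simpler proof of their main theorem.

Let $\fin$ be a set of representatives of the conjugacy classes of elements of finite order. Write $\Gamma_g$ for the centraliser of $g$ and $M^g$ for its fixed point set, and put
\[
H^*_{\Gamma,deloc}(M)=\bigoplus_{g\in\fin}H^*_c(M^g\rtimes\Gamma_g),\qquad
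H_*(\Gamma,F\Gamma)=\bigoplus_{g\in\fin}H_*(\Gamma_g;\C),
\]
both graded modulo $2$. A cycle $(M,x)$ has a delocalised Chern character $ch^\Gamma_M(x)=(ch^g_M(x))_g$ and a delocalised Todd class $Td^\Gamma_M=(Td^M_g)_g$ in $H^*_{\Gamma,deloc}(M)$. These cohomology groups have pushforward maps $f_!$, and their limit is denoted by $H^*_{top}(\Gamma)$. The groupoid morphisms $\pi_g:M^g\rtimes\Gamma_g\to\Gamma_g$ give an integration map $\pi_{M!}:H^*_{\Gamma,deloc}(M)\to H_*(\Gamma,F\Gamma)$. All of these are defined below. Finally, Burghelea's computation \cite{Bur} gives a morphism $B:H_*(\Gamma,F\Gamma)\to HP_*(\C\Gamma)$.

Two things have to be shown: that $ch\wedge Td$ commutes with pushforward, and that pushforward does not change the integral $\pi_{M!}$. The first is the following statement.

\begin{theorem}[Delocalised Riemann--Roch]\label{RR}
Let $f:M\to N$ be a smooth equivariant map between proper cocompact $\Gamma$-$spin^c$ manifolds whose dimensions have the same parity. For every $x\in K^*_\Gamma(M)$,
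\[
ch^\Gamma_N(f_!x)\wedge Td^\Gamma_N=f_!\big(ch^\Gamma_M(x)\wedge Td^\Gamma_M\big).
\]
\end{theorem}

Together they give the main theorem of \cite{CWW}, which we state with the two maps that enter into it.

\begin{theorem}[The Chern assembly map]\label{main}
Let $\Gamma$ be any countable discrete group.
\begin{enumerate}
\item The rule $[M,x]\mapsto[M,ch^\Gamma_M(x)\wedge Td^\Gamma_M]$ defines a morphism $ch^\Gamma:K^*_{top}(\Gamma)\to H^*_{top}(\Gamma)$, which becomes an isomorphism after tensoring the source with $\C$.
\item The rule $[M,\omega]\mapsto\pi_{M!}\omega$ defines a morphism $\mu_{F\Gamma}:H^*_{top}(\Gamma)\to H_*(\Gamma,F\Gamma)$.
\item Put $\mu_\Gamma=B\circ\mu_{F\Gamma}$. The morphism
\[
ch^\Gamma_\mu=\mu_\Gamma\circ ch^\Gamma:K^*_{top}(\Gamma)\longrightarrow HP_*(\C\Gamma)
\]
induces a pairing $K^*_{top}(\Gamma)\times HP^*(\C\Gamma)\to\C$. If $\tau$ has Burghelea components $\tau_g\in H^*(\Gamma_g;\C)$, $g\in\fin$, then
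\begin{equation}\label{formula}
\langle[M,x],\tau\rangle=\sum_{g\in\fin}\int_{M^g/\Gamma_g}ch^g_M(x)\wedge Td^M_g\wedge\pi_g^*\tau_g .
\end{equation}
The sum is finite, and the components of $\tau$ at elements of infinite order do not contribute.
\end{enumerate}
\end{theorem}

In \cite{CWW} the cohomological pushforward is built from the periodic cyclic homology of Schwartz algebras of deformation groupoids, and its functoriality requires a further deformation argument. Part 2 is then reduced to free actions. That step uses the comparison with analytic $K$-homology of Baum, Higson and Schick \cite{BHS} and the delocalisation theorems of L\"uck \cite{Luck} and Matthey \cite{Mat}.

We proceed differently in both places. We take for $f_!$ the Poincar\'e dual of the map induced in homology by $M^g\to N^g$. Functoriality and part 2 then hold because homology is a functor. For Theorem \ref{RR}, we embed $M$ in the projective completion $Z$ of a vector bundle over $N$. In $Z$, the class $x$ has the same pushforward as some class on the zero section, so only embeddings need to be considered. Remarks \ref{rem:bar}, \ref{rem:push} and \ref{rem:todd} compare our definitions with those of \cite{CWW}.

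We quote the Thom isomorphisms, Poincar\'e duality, and the basic properties of the objects in the statement: the $K$-theory pushforward, the Chern character of a single manifold, and Burghelea's map. The one further input is the existence of an equivariant vector bundle with regular fibres, due to L\"uck and Oliver \cite{LO1}. It is also an input of \cite{BHS}, and hence of the original proof. The identification of $K^*_{top}(\Gamma)$ with analytic $K$-homology, a separate result of \cite{CWW}, is neither used nor reproved.

The methods are classical. Proving Riemann--Roch by an embedding goes back to Grothendieck and to Atiyah and Hirzebruch \cite{AH}, and restricting the Thom class to fixed points is the method of Atiyah and Segal \cite{AS}. Lemma \ref{embed} is a Mostow--Palais type theorem. Emerson and Meyer \cite{EM} proved much more general embedding theorems from the existence of enough vector bundles and used them to construct wrong way maps; we give a direct proof of the case we need. Closest in aim, besides \cite{BC1,CWW}, is the work of Bunke \cite{Bunke}, who decomposes the $K$-homology class of an invariant Dirac operator by means of the orbifold index theorem. More recently, Piazza, Posthuma, Song and Tang \cite{PPST} used heat kernels to prove a formula of the shape \eqref{formula} for the analytic index class, which we do not consider. The deformation approach to Gysin maps is developed further in \cite{CK}.

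\section{Preliminaries}

Actions are smooth and on the left. Manifolds have no boundary, and their components may have different dimensions. An equivariant map from a cocompact manifold to a proper one is a proper map. A closed invariant cocompact submanifold of a proper manifold has an invariant tubular neighbourhood inside any given invariant neighbourhood.

\subsection{The topological $K$-theory of a discrete group}

For a proper $\Gamma$-manifold $X$, put $K^j_\Gamma(X)=K_j(C_0(X)\rtimes\Gamma)$. The following result is what allows these groups to be described by vector bundles in the cocompact case.

\begin{theorem}[L\"uck--Oliver]\label{LO}
On a proper cocompact $\Gamma$-manifold there is a smooth complex $\Gamma$-vector bundle whose fibre at each point is a nonzero multiple of the regular representation of the stabiliser.
\end{theorem}

This is \cite[Corollary 2.8]{LO1}. See \cite[\S\S5--6]{BHS} for the passage from $\Gamma$-CW complexes to manifolds and smooth bundles.

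Fix $\epsilon\in\{0,1\}$. Let $\Cat$ be the category of proper cocompact $\Gamma$-$spin^c$ manifolds of dimension $\equiv\epsilon \pmod 2$ and smooth equivariant maps. Each map is $K$-oriented by the $spin^c$ structures of its source and target, and has a pushforward $f_!:K^j_\Gamma(M)\to K^j_\Gamma(N)$ \cite{BC2,CW}. We use three standard properties.

\begin{itemize}
\item[(K1)] Let $q:E\to M$ be a $\Gamma$-$spin^c$ vector bundle of even rank over a proper cocompact manifold. Clifford multiplication on spinors defines a Thom class $\lambda_E\in K^0_\Gamma(E)$, which is natural and satisfies $\lambda_{E\oplus F}=\lambda_E\lambda_F$. The map $x\mapsto q^*x\cdot\lambda_E$ is an isomorphism $K^j_\Gamma(M)\to K^j_\Gamma(E)$ (see the appendix of \cite{CW}).
\item[(K2)] $(f'\circ f)_!=f'_!\circ f_!$ \cite[Theorem 4.2]{CW}.
\item[(K3)] Let $i:M\to Z$ be a closed embedding in $\Cat$. Give its normal bundle $\nu$ the $spin^c$ structure for which $i^*TZ=TM\oplus\nu$, and identify $\nu$ with an invariant tubular neighbourhood. Then $i_!x$ is the extension by zero of $q^*x\cdot\lambda_\nu$. In particular $\mathrm{id}_!=\mathrm{id}$.
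\end{itemize}

Property (K3) is often taken as a definition. Appendix \ref{app} checks it for the construction by deformation groupoids used in \cite{CW,CWW}.

\begin{definition}
For $j\in\{0,1\}$ and $*=\epsilon+j$, let $K^*_{top}(\Gamma)=\varinjlim_{\Cat}K^j_\Gamma(M)$. This is the quotient of $\bigoplus_M K^j_\Gamma(M)$ by the relations $[M,x]=[N,f_!x]$.
\end{definition}

Everything below holds for all four choices of $(\epsilon,j)$, so the grading convention plays no role.

\subsection{Cohomology of proper actions and Poincar\'e duality}

Let a countable discrete group $G$ act properly on a manifold $X$. We write $H^*_c(X\rtimes G)$ for the cohomology of the invariant complex differential forms whose support is compact modulo $G$. If $X$ has an invariant orientation, such a form has an integral
\[
\int_{X/G}\omega=\int_X\chi\,\omega ,
\]
where $\chi$ is a smooth cut-off function, so that $\sum_{\gamma\in G}\gamma^*\chi=1$. The integral is independent of $\chi$ and vanishes on exact forms.

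Suppose now that $X$ is also cocompact, and put $X_G=EG\times_GX$. By the de Rham theorem for orbifolds \cite{Sat} and the finiteness of the stabilisers, there are natural isomorphisms of finite-dimensional spaces
\[
H^*_c(X\rtimes G)\cong H^*(X/G;\C)\cong H^*(X_G;\C).
\]
Poincar\'e duality \cite{Sat} says that the formula
\begin{equation}\label{PD}
\langle PD(\omega),\eta\rangle=\int_{X/G}\omega\wedge\eta
\end{equation}
defines an isomorphism $PD:H^*_c(X\rtimes G)\to H_*(X_G;\C)$. The groupoid morphism $X\rtimes G\to G$ corresponds to the projection $X_G\to BG$.

This will be applied to $G=\Gamma_g$ and $X=M^g$, for $M$ proper and cocompact. The set $S=\{(m,\gamma)\in M\times\Gamma:\gamma m=m\}$ is $\Gamma$-cocompact, since $S\cap(K\times\Gamma)$ is compact for compact $K\subset M$. As $S/\Gamma=\bigsqcup_{g\in\fin}M^g/\Gamma_g$, each $M^g$ is $\Gamma_g$-cocompact, and only finitely many of them are nonempty.

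\subsection{The delocalised Chern character}

Let $X$ be a proper cocompact $\Gamma$-manifold, or the total space of a $\Gamma$-vector bundle over one. For $g\in\fin$ there is a Chern character \cite{BC1} (see also \cite{LO2})
\[
ch^g_X:K^*_\Gamma(X)\longrightarrow H^*_c(X^g\rtimes\Gamma_g).
\]
It sends a bundle with an invariant connection of curvature $R$ to the class of $\mathrm{tr}\big(g\,e^{iR/2\pi}\big)|_{X^g}$, and is extended to relative and odd classes in the usual way. It is multiplicative, and it commutes with proper pullbacks and with extension by zero from tubular neighbourhoods. Tu and Xu \cite{TX} obtain this character from the Connes--Chern character, and that is the description used in \cite{CWW}.

For cocompact $M$, the map
\begin{equation}\label{chiso}
ch^\Gamma_M=(ch^g_M)_g:K^*_\Gamma(M)\otimes\C\longrightarrow H^*_{\Gamma,deloc}(M)
\end{equation}
is an isomorphism \cite{BC1,TX}. Our proofs use this only for the isomorphism assertion in Theorem \ref{main}(1).

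\section{Delocalised pushforward maps and the Riemann--Roch theorem}

\subsection{Todd classes}

For a $\Gamma$-vector bundle $E\to M$, the fixed point set $E^g$ is a $\Gamma_g$-vector bundle over $M^g$. When it is invariantly oriented, $U_{E^g}\in H^*_c(E^g\rtimes\Gamma_g)$ denotes its de Rham Thom class.

\begin{lemma}\label{rho}
Let $q:E\to M$ be as in {\rm(K1)} and let $g\in\fin$. Then $E^g$ has even rank and admits a $\Gamma_g$-invariant orientation. For any such orientation there is a unique even class $\rho_g(E)\in H^*_c(M^g\rtimes\Gamma_g)$ with
\begin{equation}\label{defrho}
ch^g_E(\lambda_E)=q^*\rho_g(E)\wedge U_{E^g}.
\end{equation}
This class is invertible and natural under pullback. For the product orientation, $\rho_g(E\oplus F)=\rho_g(E)\wedge\rho_g(F)$.
\end{lemma}

\begin{proof}
Let $m\in M^g$ and write $E_m=E^g_m\oplus W$ orthogonally. On $W$ the element $g$ has determinant $1$ and no nonzero fixed vector. So $W$ is a sum of planes rotated through angles $\theta_1,\dots,\theta_r\notin2\pi\mathbb Z$, and $E^g$ has even rank.

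The spinor module of $E_m$ is the graded tensor product of those of $E_m^g$ and $W$, and $g$ acts through the second factor $S_W$. Hence $\lambda_E$ restricts on $E^g_m$ to the Bott class times $S_W^+-S_W^-$. For either orientation of $E^g_m$ it follows that
\[
\int_{E^g_m}ch^g_E(\lambda_E)=\pm\,\mathrm{str}(g|S_W)
=z\prod_{k=1}^r\big(e^{i\theta_k/2}-e^{-i\theta_k/2}\big)\neq0,\qquad |z|=1 .
\]
This number changes sign with the orientation. It is locally constant and $\Gamma_g$-invariant, because it is a fibre integral of a closed invariant form. Requiring its argument to lie in $[0,\pi)$ therefore defines an invariant orientation of $E^g$.

The de Rham Thom isomorphism now gives a unique $\rho_g(E)$ satisfying \eqref{defrho}. Its component of degree zero is the nowhere vanishing function just computed, so it is invertible. The remaining assertions follow from the naturality and multiplicativity of $\lambda_E$, $U_{E^g}$ and $ch^g$.
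\end{proof}

For $M\in\Cat$, the bundle $\widehat TM=\R^\epsilon\oplus TM$ has even rank, and $(\widehat TM)^g=\R^\epsilon\oplus T(M^g)$. By the lemma, $M^g$ has dimension $\equiv\epsilon$ and a $\Gamma_g$-invariant orientation. Fix one for each $M$ and $g$.

\begin{definition}
The delocalised Todd class of $M\in\Cat$ is $Td^\Gamma_M=(Td^M_g)_g$, where
\[
Td^M_g=\rho_g(\widehat TM)^{-1}.
\]
We abbreviate $c_M(x)=ch^\Gamma_M(x)\wedge Td^\Gamma_M$.
\end{definition}

This is the usual class of the fixed point formula \cite{AS}. For instance, if $M$ is almost complex and $W$ is the normal bundle of $M^g$, it is $Td(M^g)/ch^g\big(\sum_k(-1)^k\Lambda^kW^*\big)$. Reversing the orientation of part of $M^g$ changes the sign of both $Td^M_g$ and the integral there, so \eqref{formula} does not depend on our choices.

\subsection{Pushforward maps and integration along the fibres}

A map $f:M\to N$ in $\Cat$ induces maps $(M^g)_{\Gamma_g}\to(N^g)_{\Gamma_g}$, also denoted by $f$. They commute with the projections $\pi_g$ to $B\Gamma_g$.

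\begin{definition}\label{defpush}
The maps $f_!:H^j_{\Gamma,deloc}(M)\to H^j_{\Gamma,deloc}(N)$ and $\pi_{M!}:H^j_{\Gamma,deloc}(M)\to H_{\epsilon+j}(\Gamma,F\Gamma)$ are given on the $g$-component by
\[
f_!=PD^{-1}\circ f_*\circ PD,\qquad \pi_{M!}=(\pi_g)_*\circ PD .
\]
For $*=\epsilon+j$ we put $H^*_{top}(\Gamma)=\varinjlim_\Cat H^j_{\Gamma,deloc}(M)$.
\end{definition}

Since homology is a functor and $\pi_g\circ f=\pi_g$, we have
\begin{equation}\label{funct}
\mathrm{id}_!=\mathrm{id},\qquad(f'\circ f)_!=f'_!\circ f_!,\qquad \pi_{N!}\circ f_!=\pi_{M!}.
\end{equation}
By \eqref{PD}, for $\omega\in H^*_c(M^g\rtimes\Gamma_g)$ the classes $f_!\omega$ and $\pi_{M!}\omega$ are characterised by
\begin{align}
\int_{N^g/\Gamma_g}f_!\omega\wedge\eta&=\int_{M^g/\Gamma_g}\omega\wedge f^*\eta
&&\text{for all }\eta\in H^*_c(N^g\rtimes\Gamma_g),\label{adj1}\\
\langle\pi_{M!}\omega,\tau_g\rangle&=\int_{M^g/\Gamma_g}\omega\wedge\pi_g^*\tau_g
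&&\text{for all }\tau_g\in H^*(\Gamma_g;\C).\label{adj2}
\end{align}

\begin{remark}\label{rem:bar}
In \cite{CWW}, following \cite{Beh}, $H^*_c(X\rtimes G)$ is computed from the double complex $\Omega^q_c(X\times G^p)$. For a proper action, $\Omega^q_c(X)$ has no higher $G$-homology, and summation over $G$ identifies its coinvariants with the forms we use. So the two definitions agree. On the double complex, integration along the fibres sends $\omega$ to the chain $\gamma\mapsto\int_X\omega(\cdot,\gamma)$. The value of a cocycle $\tau$ on this chain is $\sum_\gamma\tau(\gamma)\int_X\omega(\cdot,\gamma)$, which is the pairing of $\omega$ with the pullback of $\tau$. By \eqref{adj2}, integration along the fibres is therefore our $\pi_{M!}$.
\end{remark}

\subsection{Riemann--Roch for embeddings}

\begin{proposition}\label{RRemb}
If $i:M\to Z$ is a closed embedding in $\Cat$, then $c_Z(i_!x)=i_!\,c_M(x)$ for every $x\in K^*_\Gamma(M)$.
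\end{proposition}

\begin{proof}
Let $q:\nu\to M$ be the normal bundle, viewed as a tubular neighbourhood, and fix $g$. Then $\nu^g$ is a tubular neighbourhood of $M^g$ in $Z^g$. Orient this bundle so that $i^*(\widehat TZ)^g=(\widehat TM)^g\oplus\nu^g$ as oriented bundles. Lemma \ref{rho} gives
\[
\rho_g(\nu)\wedge i^*Td^Z_g=Td^M_g .
\]
By (K3) and \eqref{defrho}, $ch^g_Z(i_!x)$ is the extension by zero of $q^*\big(ch^g_M(x)\wedge\rho_g(\nu)\big)\wedge U_{\nu^g}$. On $\nu^g$, every closed invariant form $\zeta$ is invariantly cohomologous to $q^*i^*\zeta$, by radial contraction. Integrating along the fibres of $\nu^g$, we get for every $\eta\in H^*_c(Z^g\rtimes\Gamma_g)$
\begin{align*}
\int_{Z^g/\Gamma_g}ch^g_Z(i_!x)\wedge Td^Z_g\wedge\eta
&=\int_{M^g/\Gamma_g}ch^g_M(x)\wedge\rho_g(\nu)\wedge i^*Td^Z_g\wedge i^*\eta\\
&=\int_{M^g/\Gamma_g}ch^g_M(x)\wedge Td^M_g\wedge i^*\eta .
\end{align*}
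No signs occur, since $\nu^g$ has even rank. By \eqref{adj1} this is the claim.
\end{proof}

\subsection{Riemann--Roch for arbitrary maps}

An infinite group may have too few finite-dimensional representations for $M$ to embed in one. A vector bundle over the target serves the same purpose.

\begin{lemma}\label{embed}
For every $f:M\to N$ in $\Cat$ there are a complex $\Gamma$-vector bundle $E\to N$ and an equivariant injective immersion $i:M\to E$ lifting $f$.
\end{lemma}

\begin{proof}
Let $V\to N$ be the bundle of Theorem \ref{LO}. Let $u:M\to\R^d$ be an injective immersion, not assumed equivariant.

Fix $y\in N$, with stabiliser $H$. Choose a neighbourhood $O$ of $y$ with $\gamma O\cap O=\emptyset$ for $\gamma\notin H$. Since $V_y$ contains the regular representation of $H$, there is a smooth section $t$ of $V$, compactly supported in $O$, such that the vectors $h\,t(y)$, $h\in H$, are linearly independent. Write $(\gamma t)(z)=\gamma\,t(\gamma^{-1}z)$ and define
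\[
s_y(m)=\sum_{\gamma\in\Gamma}u(\gamma^{-1}m)\otimes(\gamma t)(f(m))\ \in\ \R^d\otimes_\R V_{f(m)}=V^{\oplus d}_{f(m)} .
\]
The sum is locally finite by properness, and $s_y:M\to V^{\oplus d}$ is a smooth equivariant lift of $f$.

On a smaller open neighbourhood $O_y$ of $y$, the sections $ht$, $h\in H$, are pointwise linearly independent, and all other translates of $t$ vanish. So there is a smooth fibrewise linear function $\ell:V|_{O_y}\to\C$ with $\ell\circ t=1$ and $\ell\circ(\gamma t)=0$ for $\gamma\ne1$. Applying $\ell$ to the $d$ components of $s_y$ gives
\[
\ell^{\oplus d}\circ s_y=u\qquad\text{on }f^{-1}(O_y).
\]
Thus $s_y$ is an injective immersion on $f^{-1}(O_y)$ and, by equivariance, on each $f^{-1}(\gamma O_y)$.

By cocompactness, the translates of finitely many sets $O_{y_1},\dots,O_{y_n}$ cover $N$. Put $E=V^{\oplus dn}$ and $i=(s_{y_1},\dots,s_{y_n})$. This is an immersion. If $i(m)=i(m')$, then $f(m)=f(m')$ lies in some $\gamma O_{y_k}$, and so $m=m'$.
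\end{proof}

\begin{proof}[Proof of Theorem \ref{RR}]
Take $E$ and $i$ from Lemma \ref{embed}, and let $p:Z=\mathbb P(E\oplus\C)\to N$ be the projective completion of $E$. The manifold $Z$ is proper and cocompact. Its tangent bundle is the sum of $p^*TN$ and a complex bundle, so $Z\in\Cat$. The map $i:M\to E\subset Z$ is proper, hence a closed embedding. The zero section $\sigma:N\to Z$ is a closed embedding with tubular neighbourhood $E$. We have
\[
p\circ i=f,\qquad p\circ\sigma=\mathrm{id}_N .
\]

Let $x\in K^*_\Gamma(M)$. Since $i(M)$ has a tubular neighbourhood inside $E$, (K3) shows that $i_!x$ lies in the image of $K^*_\Gamma(E)\to K^*_\Gamma(Z)$. By (K1) and (K3), that image is the image of $\sigma_!$. Hence
\[
i_!x=\sigma_!x'\qquad\text{for some }x'\in K^*_\Gamma(N).
\]
Applying $p_!$ and using (K2) gives $f_!x=x'$. Proposition \ref{RRemb}, for $i$ and for $\sigma$, gives
\[
i_!\,c_M(x)=c_Z(i_!x)=c_Z(\sigma_!x')=\sigma_!\,c_N(x').
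\]
Apply the cohomological $p_!$ to both ends. By \eqref{funct}, we obtain $f_!\,c_M(x)=c_N(x')=c_N(f_!x)$.
\end{proof}

\begin{remark}\label{rem:push}
By \eqref{chiso} and the invertibility of the Todd class, the classes $c_M(x)$ span $H^*_{\Gamma,deloc}(M)$. So only one linear map $f_!$ can satisfy the identity of Theorem \ref{RR}. Any construction of cohomological pushforwards for which that identity holds, as it is required to in \cite{CWW}, therefore yields the maps of Definition \ref{defpush} and the same group $H^*_{top}(\Gamma)$.
\end{remark}

\begin{remark}\label{rem:todd}
The equation displayed in \cite[\S3.2]{CWW} to characterise the Todd class, read literally, defines $\rho_g$ and not its inverse; for the precise definition that paper refers to \cite{BC1}. The statements must be read with the usual Todd class, as they are here. Indeed, for trivial $\Gamma$ and a K3 surface $M$ we have $[M,1]=[\mathrm{pt},2]$ and $\int_MTd(M)=2$, whereas $\int_MTd(M)^{-1}=-2$.
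\end{remark}

\section{The Chern assembly map and the pairing formula}

We recall what is needed from Burghelea's theorem \cite{Bur}. The cyclic complex of $\C\Gamma$ is a direct sum over conjugacy classes. For $g$ of finite order, the corresponding summand has cyclic homology $\bigoplus_{k\geq0}H_{n-2k}(\Gamma_g;\C)$ in degree $n$, and the periodicity operator is the evident projection. This gives the map $B:H_*(\Gamma,F\Gamma)\to HP_*(\C\Gamma)$. Dually, a class $\tau\in HP^*(\C\Gamma)$ has components $\tau_g\in\bigoplus_{k\equiv*}H^k(\Gamma_g;\C)$ for $g\in\fin$, and
\begin{equation}\label{Bur}
\langle Bz,\tau\rangle=\sum_{g\in\fin}\langle z_g,\tau_g\rangle\qquad\text{for }z=(z_g)_g\in H_*(\Gamma,F\Gamma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Theorem \ref{RR}, the maps $c_M$ commute with all pushforwards, so they induce a morphism $ch^\Gamma$ of the limits. Each $c_M$ becomes an isomorphism after tensoring its source with $\C$, by \eqref{chiso} and the invertibility of $Td^\Gamma_M$. Tensoring with $\C$ commutes with $\varinjlim$, so the same holds for $ch^\Gamma$.

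(2) The last identity in \eqref{funct} says that the maps $\pi_{M!}$ respect the relations defining $H^*_{top}(\Gamma)$.

(3) By (1) and (2), the map $ch^\Gamma_\mu[M,x]=B\big(\pi_{M!}\,c_M(x)\big)$ is well defined. Hence so is the pairing $\langle[M,x],\tau\rangle=\langle ch^\Gamma_\mu[M,x],\tau\rangle$. By \eqref{Bur} and \eqref{adj2},
\begin{align*}
\langle[M,x],\tau\rangle
&=\sum_{g\in\fin}\big\langle\pi_{M!}\big(ch^g_M(x)\wedge Td^M_g\big),\tau_g\big\rangle\\
&=\sum_{g\in\fin}\int_{M^g/\Gamma_g}ch^g_M(x)\wedge Td^M_g\wedge\pi_g^*\tau_g .
\end{align*}
Only elements of finite order appear, and only finitely many of the $M^g$ are nonempty.
\end{proof}

\appendix

\section{The deformation pushforward of an embedding}\label{app}

We verify the standard property (K3) for the pushforward of \cite[II.6]{Connes} and \cite{CW}.

For a submanifold $M\subset Y$ with normal bundle $\nu$, let $\D(Y,M)=\nu\times\{0\}\sqcup Y\times(0,1]$ be the deformation to the normal cone. A map $f:M\to N$ in $\Cat$ has a deformation groupoid
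\[
D_f=\D(M\times M\times N,M)\rightrightarrows\D(M\times N,M),
\]
where $M$ is embedded by $m\mapsto(m,m,f(m))$. Its fibre $D_f|_0$ is the groupoid of the action of $TM$ on $f^*TN$ by translation through $df$. Its fibre $D_f|_1$ is the product of the pair groupoid of $M$ with the space $N$. By definition, $f_!$ is the composite
\[
K^*_\Gamma(M)\xrightarrow{\ \mathcal T_f\ }K^*_\Gamma(D_f|_0)\xrightarrow{\ ev_1\circ ev_0^{-1}\ }K^*_\Gamma(D_f|_1)\xrightarrow{\ \text{Morita}\ }K^*_\Gamma(N).
\]
Here $\mathcal T_f$ is an isomorphism. It consists of the Thom isomorphism of $T^*M\oplus f^*TN$, the Fourier transform along $T^*M$, and the deformation of the trivial action of $TM$ to the given one through $s\,df$, $0\le s\le1$.

Let $i:M\to Z$ be a closed embedding with normal bundle $\nu$. Projection to $Z$ induces a surjective submersion $\D(M\times Z,M)\to\D(Z,M)$, which at $t=0$ is $i^*TZ\to\nu$. The groupoid $D_i$ consists of the pairs of points with the same image. It is therefore equivariantly Morita equivalent to the space $\D(Z,M)$, compatibly with both evaluations.

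A tubular neighbourhood $\nu\subset Z$ gives an open embedding $\nu\times[0,1]\to\D(Z,M)$. It is the identity at $t=0$ and $(v,t)\mapsto(tv,t)$ for $t>0$. Thus $ev_1\circ ev_0^{-1}$ becomes the extension by zero $e:K^*_\Gamma(\nu)\to K^*_\Gamma(Z)$, and
\[
i_!=e\circ\theta_i ,
\]
where the isomorphism $\theta_i:K^*_\Gamma(M)\to K^*_\Gamma(\nu)$ is $\mathcal T_i$ followed by the Morita equivalence at $t=0$.

For $i=\mathrm{id}_M$ this shows that $\theta_{\mathrm{id}}=\mathrm{id}_!$ is invertible. It is idempotent by (K2), so it is the identity.

In general, split $i^*TZ=TM\oplus\nu$. The groupoids used to define $\theta_i$ are then the pullbacks to $\nu$ of those used for $\theta_{\mathrm{id}}$. The Thom class of $T^*M\oplus TM\oplus\nu$ is the product of that of $T^*M\oplus TM$ with $\lambda_\nu$. Each step is given by an equivariant $C_0(M)$-linear Kasparov class, and so commutes with multiplication by $\lambda_\nu$. Therefore
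\[
\theta_i(x)=q^*\theta_{\mathrm{id}}(x)\cdot\lambda_\nu=q^*x\cdot\lambda_\nu ,
\]
which proves (K3).

\end{document}
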